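# Bounded blueshift and universal bursts at the onset of black hole formation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study analytically the threshold of black hole formation in one-loop 2D dilaton gravity with a reflecting boundary. Bose, Parker and Peleg neglected particle creation by the boundary and argued that both predictability and the semiclassical approximation fail at this threshold. We solve the problem with that term retained. For any positive strength of the term, the blueshift of every solution without trapped regions obeys a bound that is independent of the incoming data and sharp within a factor of two. Critical solutions are smooth, and their outgoing flux determines the incoming flux. When the term is weak, one explicit scaling function describes the whole critical region. Without the term, the peak flux grows as $(p_*-p)^{-7/2}$ and the positive energy of the burst as $(p_*-p)^{-1}$, which corrects the earlier analysis. In the classical limit the critical burst has a second universal form, with no dependence on the incoming profile. Finally, we compute the fluctuations of the burst and find exactly when they become large.

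## I. INTRODUCTION

Whether gravitational collapse followed by Hawking radiation [1] is unitary can be asked in a concrete form in 2D dilaton gravity [2–4], where the one-loop back-reaction is calculable. If a reflecting boundary cuts off the strongly coupled region, weak pulses return to infinity and strong pulses form black holes. The solutions at the dividing threshold are the analogs of Choptuik's critical solutions [5].

Bose, Parker and Peleg (BPP) [6] examined this threshold from below, for smooth data. Their numerical solutions show a burst of positive and then negative energy that grows without bound at criticality. They concluded that the incoming information cannot then be recovered and that stress-tensor fluctuations become large. They suggested that this is a general feature of black hole formation. Their boundary equation omits the Schwarzian, or moving mirror, term, and they remarked that the omission becomes problematic at criticality.

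The boundary equation with that term was derived by Chung and Verlinde [7], Das and Mukherji [8], and Strominger and Thorlacius [9]. Fitkevich, Levkov and Zenkevich (FLZ) [10] obtained it from an action. Reference [9] established linear stability of the vacuum and studied the phase portrait numerically. References [9,10] observed that the boundary can enter a trapped region while remaining timelike. Without the term the equation is of Riccati type. It was solved for square pulses in [8], and in the classical theory in [11], where a shock-wave instability was found near threshold. Mass scaling above threshold was studied in [12,13], and one-loop effects in higher-dimensional critical collapse in [14]. To our knowledge, none of these works gives bounds valid for all data up to the threshold, or the scaling form of the one-loop burst below it.

In Sec. II we write the model as a first-order system in which the mirror term has strength $k$. The case $k=0$ is the one treated by BPP.

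In Sec. III we prove, for every $k>0$, bounds on the blueshift and the Bondi mass that do not depend on the data. In Sec. IV we show that the incoming flux can be reconstructed, and that flux fluctuations are of order $1/N$, up to and including the threshold.

In Sec. V we derive the scaling forms of the burst. In Sec. VI we turn the breakdown found by BPP into a sharp criterion. Section VII contains our conclusions. No numerical results are used.

## II. THE MODEL

### A. Field equations and initial data

We use the model of [4,6] with $N$ massless scalars $f_i$. We set $\lambda=1$ and $\kappa=N\hbar/12$. In Kruskal gauge the metric is $ds^2=-X^{-1}dx^+dx^-$, with $X=e^{-2\phi}$, and

$$
\partial_+\partial_-X=-1,\qquad \partial_\pm^2X=-\Theta_\pm,\qquad \Theta_\pm\equiv T^{cl}_{\pm\pm}-\kappa t_\pm . \tag{1}
$$

The functions $t_\pm$ specify the quantum state.

Let $v=\ln x^+$, and let a dot denote $d/dv$. The incoming state is coherent, with a smooth flux $T(v)=\frac12\sum_i\dot f_i^2\ge0$ supported in $[v_1,v_2]$. Then

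$$
\Theta_+=e^{-2v}\Big(T-\frac\kappa4\Big),\qquad
\partial_+X=-x^--P(x^+)-\frac{\kappa}{4x^+}, \tag{2}
$$

where $P=\int_0^{x^+}T^{cl}_{++}dx^+$.

Before the matter arrives, the boundary is the hyperbola $x^+x^-=-a$. The semiclassical regime is $a\gg\kappa$, and we assume throughout that

$$
a\ge20\kappa . \tag{3}
$$

BPP used $a/\kappa=10^2$ and $10^6$.

### B. The reflecting boundary

The boundary $x^+=q(x^-)$ is the curve $X=X_B$. The reflection condition, Eq. (13) of [6], is

$$
T^f_{--}=q'^2\,T^f_{++}-\frac\kappa2\{q,x^-\},
$$

where the braces denote the Schwarzian derivative. The total stress tensor is $T^f_{\pm\pm}=T^{cl}_{\pm\pm}+\kappa[\partial_\pm^2\rho-(\partial_\pm\rho)^2-t_\pm]$, with $\rho=-\frac12\ln X$. By (1),

$$
T^f_{\pm\pm}=\Big(1+\frac{\kappa}{2X}\Big)\Theta_\pm+\frac{\kappa(\partial_\pm X)^2}{4X^2}.
$$

The last term drops out of the reflection condition, because $\partial_-X=-q'\partial_+X$ on the boundary. Hence

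$$
\Theta_-=q'^2\Theta_+-\frac k2\{q,x^-\},\qquad k=\sigma\kappa,\qquad \sigma=\frac{2X_B}{2X_B+\kappa}. \tag{4}
$$

(Equation (15) of [6] prints the mirror term with the opposite sign, which is immaterial there.)

BPP work in the window $1/N\ll X_B\ll\kappa$ and set $k=0$. We allow all $0\le k\le\kappa$. The case $k=\kappa$ is the conformal reflection law.

### C. The boundary equation as a first-order system

The following reduction is equivalent to those of [7–10]. Parametrize the boundary by $dx^\pm/d\tau=e^{\pm\theta}$, and put $n=e^{\theta}\partial_+X=-e^{-\theta}\partial_-X$. Differentiating the two expressions for $n$ gives

$$
n_\tau=n\theta_\tau-1-e^{2\theta}\Theta_+ ,\qquad n_\tau=-n\theta_\tau+1+e^{-2\theta}\Theta_- . \tag{5}
$$

We add these and use (4), together with $e^{-2\theta}\{q,x^-\}=2\theta_{\tau\tau}$. The result is that $m\equiv n+k\theta_\tau/2$ is constant.

On the boundary define $W=\partial_vX$ and $Y=e^{v-\theta}$. Then $n=W/Y$ and $d/d\tau=Y^{-1}d/dv$, so

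$$
\dot W=W-Y^2+\frac\kappa4-T,\qquad
\frac k2\,\frac{\dot Y}{Y}=W-mY+\frac k2 . \tag{6}
$$

For $v\le v_1$ the solution is the vacuum, which fixes $m$:

$$
W=a-\frac\kappa4,\qquad Y=\sqrt a,\qquad m=\frac{a-\kappa/4+k/2}{\sqrt a}. \tag{7}
$$

For $k=0$ we have $Y=W/m$, and (6) is a first integral of Eq. (25) of [6]. For $k=\kappa$ it is Eq. (3.14) of FLZ [10], with $\kappa=2Q^2$ and $a=e^{-2\phi_0}$. Our results therefore also apply to their version of the Russo–Susskind–Thorlacius model.

By (2), $\partial_+X$ increases as one moves away from the boundary at fixed $x^+$. So an apparent horizon, $\partial_+X=0$, is absent exactly when $W>0$. We call a solution

- *regular* if $W\ge0$ for all $v$;
- *subcritical* if $W>0$ for all $v$;
- *critical* if it is regular and $W$ has a zero.

### D. Outgoing radiation

The retarded time at infinity is $u=-\ln[-x^--P(\infty)]$. Along the boundary,

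$$
Z\equiv e^{v-u}=W+\frac\kappa4-\Pi,\qquad \Pi(v)=\int_v^\infty e^{v-v'}T(v')\,dv' . \tag{8}
$$

Equation (6) gives $\dot Z=Z-Y^2$. For a bounded solution, therefore,

$$
Z=\int_v^\infty e^{v-v'}Y(v')^2dv'>0,\qquad B\equiv\frac{dv}{du}=\frac{Z}{Y^2}. \tag{9}
$$

The quantity $B$ is the net blueshift of a reflected ray.

The total outgoing flux is $T_{uu}=\kappa/4+e^{-2u}\Theta_-$. The second equation in (5) turns this into

$$
T_{uu}=\frac\kappa4+B^2\Big(\dot W+W-Y^2-2W\frac{\dot Y}{Y}\Big). \tag{10}
$$

Using $\dot B=B-1-2B\dot Y/Y$, one checks that $T_{uu}=-d\mathcal M/du$, where

$$
\mathcal M=\int_v^\infty\Pi\,dv'-BW+\frac\kappa4\ln\frac Za+a-\frac\kappa4 . \tag{11}
$$

As $v\to-\infty$, $\mathcal M$ tends to $\int T\,dv$. It is the Bondi mass measured from the initial vacuum.

## III. SOLUTIONS WITHOUT TRAPPED REGIONS

### A. Uniform bounds

For $k>0$ define

$$
Y_0=\frac{k}{2m},\qquad B_+=\frac{m^2(\kappa+k)}{k^2},\qquad \xi=\frac{1+\sqrt{1+2\kappa/k}}{2}.
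$$

**Result 1.** *Let $0<k\le\kappa$. Every regular solution, whatever the incoming flux, is smooth and satisfies*

$$
Y_0<Y\le\sqrt a,\qquad W\le a-\frac\kappa4,\qquad \frac{Y_0^2}{a}\le B\le B_+, \tag{12}
$$

$$
\mathcal M\ge a-\frac\kappa4-m^2\xi^3+\frac\kappa4\ln\frac{Y_0^2}{a}. \tag{13}
$$

*The quantity $|T_{uu}+B^2T|$ is bounded by a constant depending only on $a,\kappa,k$. The solution returns to the vacuum, and $\mathcal M\to0$. Moreover,*

$$
\frac{\kappa m^2}{k^2}\ \le\ \sup B\ \le\ (1+\sigma)\,\frac{\kappa m^2}{k^2}, \tag{14}
$$

*where the supremum is over all subcritical solutions and all times.*

For conformal reflection with $a\gg\kappa$, the largest possible blueshift thus lies between about $a/\kappa$ and $2a/\kappa$.

To prove this, let $D=\frac k2\dot Y/Y=W-m(Y-Y_0)$. Equation (6) gives

$$
\dot D=-\Big(\frac{Y}{Y_0}-1\Big)D+G(Y)-T,\qquad G=(\sqrt a-Y)(Y-Y_2), \tag{15}
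$$

with $Y_2=(2k-\kappa)/(4\sqrt a)$. The function $G$ is concave, $G\le a$, and $G(Y_0)=\kappa/4-Y_0^2>0$. Hence $G>0$ on $[Y_0,\sqrt a)$.

Steps (i)–(iv) below hold on any interval $(-\infty,v]$ on which $W\ge0$.

**(i) Lower bound on $Y$.** Since $W\ge0$, we have $\dot Y\ge Y(1-Y/Y_0)$. Initially $Y>Y_0$, so this remains true.

**(ii) Blueshift.** Let $b=(W+\kappa/4)/Y^2$. Then $B\le b$, and $b=1$ initially. From (6),

$$
\dot b=b-1-\frac{T}{Y^2}-\frac{4bD}{k}.
$$

If $\dot b\ge0$ then $D<k/4$, which reads $bY^2<mY+(\kappa-k)/4$. By (i) this implies $b<B_+$. So $b$ can never exceed $B_+$.

**(iii) Bondi mass.** The ratio $n=W/Y$ starts below $m$ and obeys

$$
\dot n\le\frac{\kappa}{4Y}-\frac{2Y}{k}\,n(n-m).
$$

Since $\xi(\xi-1)=\kappa/2k$, step (i) shows that the right side is negative when $n\ge m\xi$. Thus $n\le m\xi$, and

$$
BW\le n^2+\frac{\kappa n}{4Y}\le m^2\xi^3 .
$$

**(iv) Upper bounds on $Y$ and $W$.** Put $g_1=\sqrt a-Y$ and $g_2=mg_1/2-D$. Both vanish initially.

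Where $Y\le4Y_0$, step (ii) gives $D<W\le4(\kappa+k)\le8\kappa$. There also $mg_1/2\ge(a-\kappa/4)/2-\kappa>8\kappa$, by (3). So $g_1$ and $g_2$ are both positive in this range.

Where $Y\ge4Y_0$ we use

$$
\dot g_1=-\frac{mY}{k}g_1+\frac{2Y}{k}g_2,\qquad
\dot g_2=c\,g_1-\Big(\frac{mY}{k}-1\Big)g_2+T .
$$

Here, again by (3),

$$
c=Y\Big(\frac{m^2}{2k}-1\Big)-\frac m2+Y_2\ \ge\ \frac m2-\frac{2k}{m}+Y_2>0 .
$$

A linear system with nonnegative off-diagonal coefficients and nonnegative source preserves nonnegativity. Hence $g_1,g_2\ge0$ at all times. This gives $Y\le\sqrt a$ and $W=a-\kappa/4-mg_1/2-g_2\le a-\kappa/4$.

The solution therefore stays in a compact set on which (6) is smooth. Equation (9) gives $Z\ge Y_0^2$, and (12) and (13) follow. Substituting (6) into (10) gives the bound on the flux.

**(v) Late times.** For $v\ge v_2$, Eq. (15) preserves the inequality $D\ge0$, and then $W=m(Y-Y_0)+D>0$. So a solution that reaches $D\ge0$ after the pulse, with $W\ge0$ until then, has $W>0$ ever after.

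Every regular solution reaches such a point. Otherwise $Y$ would decrease forever, and (15) would give $\dot D\ge G(Y)\ge{\rm const}>0$ at late times, a contradiction.

Thus $Y$ is eventually monotone. The limit set of the orbit is invariant and has constant $Y$, so it is an equilibrium. The only equilibrium with $Y\ge Y_0$ is the vacuum.

The linearization of (6) at the vacuum has trace $-(2a-\kappa/2)/k<0$ and determinant $(2a+\kappa/2-k)/k>0$. Hence the convergence is exponential, and subcriticality is an open condition on the data.

Critical solutions exist in every family $T=pT_0$ with $T_0\not\equiv0$. Regularity is a closed condition. By (6) and (12) it requires

$$
\int T\,dv\le a(1+v_2-v_1). \tag{16}
$$

The smallest $p$ that is not subcritical is therefore critical.

### B. Sharpness

It remains to prove the lower bound in (14). We prescribe $Y$ and read off $T$ from (15).

Choose $Y_*\in(Y_0,\sqrt a)$. Let $\vartheta$ be a smooth nondecreasing step from $0$ to $1$ on $[0,1]$, convex on $[0,\frac12]$, with $\vartheta(\frac12)>0$. Set

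$$
Y(v)=\sqrt a\,\big(Y_*/\sqrt a\big)^{\vartheta(\mu v)},\qquad T=G(Y)-\Big(\frac Y{Y_0}-1\Big)D-\dot D .
$$

For $\mu v\le\frac12$ all three terms in $T$ are nonnegative. Later, $G$ has a positive lower bound, $D\le0$, and $\dot D=O(\mu^2)$. Also $W=m(Y-Y_0)+O(\mu)$. So $T\ge0$ and $W>0$ for small $\mu$.

The solution reaches the stationary state $Y=Y_*$, $D=0$. If $T$ is now switched off abruptly, then $\dot D=G(Y_*)>0$, and $D$ becomes positive. By continuous dependence, the same holds for a sufficiently rapid smooth switch-off. By step (v) this solution is subcritical.

At the end of the switch-off $\Pi=0$, so $B\ge\kappa/(4Y^2)$, with $Y$ as close to $Y_*$ as we wish. Letting $Y_*\to Y_0$ proves (14).

## IV. INFORMATION

### A. Classical structure

By (12), the map $v\mapsto u$ is a smooth diffeomorphism of the line for every regular solution with $k>0$. Two features sent in a time $\Delta v$ apart come out at least $\Delta v/B_+$ apart, even at criticality.

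A distant observer can also undo the distortion. Put $\bar v=-u$, $\bar W=BW$ and $\bar Y=BY$. Equations (6), (9) and (10) give

$$
\frac{d\bar W}{d\bar v}=\bar W-\bar Y^2+\frac\kappa4-T_{uu},\qquad
\frac k2\frac{d\ln\bar Y}{d\bar v}=\bar W-m\bar Y+\frac k2,\qquad
\frac{dZ}{d\bar v}=Z-\bar Y^2 .
$$

The first two equations are (6) with the outgoing flux as source, as time reversal suggests. Their solution tends to the vacuum as $\bar v\to-\infty$.

Only one solution does so. The difference of two such solutions obeys a linear system whose matrix tends to the stable matrix of step (v). In a suitable norm the difference is therefore nonincreasing near $\bar v=-\infty$. Since it tends to zero there, it vanishes.

The third equation has a unique bounded solution. We then recover $v=u+\ln Z$ and $B=\bar Y^2/Z$, hence $W$ and $Y$, and finally $T$ from (6). *The total outgoing flux determines the incoming flux and the ray map, for subcritical and critical solutions alike.*

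### B. Quantum correlations

As in [6], we consider the matter fields on the self-consistent background. Reflection gives $\hat T_{uu}=B^2\hat T_{vv}$ plus a c-number.

BPP divided the two-point function of $\hat T_{uu}$ by the mean flux, following [15]. That ratio is singular wherever the mean flux changes sign. We use instead the smeared flux

$$
\hat E_\chi=\int\chi(u)\,\hat T_{uu}\,du ,
$$

with $\chi$ smooth and of compact support.

Write $\partial_v\hat f_i=\dot f_i+\hat J_i$, where

$$
\langle\hat J_i(v)\hat J_l(v')\rangle=\delta_{il}\,\frac\hbar2\int_0^\infty\omega\,e^{-i\omega(v-v')}d\omega .
$$

Then $\hat T_{vv}=T+\sum_i\dot f_i\hat J_i+\frac12\sum_i:\!\hat J_i^2\!:$. Wick's theorem, with $\hbar=12\kappa/N$, gives

$$
{\rm Var}\,\hat E_\chi=\frac{3\kappa^2}{N}\|\varphi\|_{3/2}^2+\frac{6\kappa}{N}\sum_i\|\varphi\dot f_i\|_{1/2}^2 . \tag{17}
$$

Here $\varphi(v)=\chi(u(v))B(v)$, and $\|g\|_\nu^2=\int_0^\infty\omega^{2\nu}\big|\int e^{i\omega v}g\,dv\big|^2d\omega$.

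Fix $k>0$, and consider data with $\sum_i(\dot f_i^2+\ddot f_i^2)\le\Lambda$. Equations (12) and (15), with $\dot B=B-1-4BD/k$, bound $B^{\pm1}$, $\dot B$ and $\ddot B$. So $\varphi$ is bounded in $C^2$ and is supported in an interval of bounded length. Therefore

$$
{\rm Var}\,\hat E_\chi\le\frac{C(a,\kappa,k,\Lambda,\chi)}{N} \tag{18}
$$

for all regular solutions, including the critical ones.

## V. NEARLY CRITICAL SPACETIMES

The bounds of Result 1 diverge as $k\to0$. This can happen at fixed $\kappa$, which is the limit taken by BPP, or at fixed $\sigma$, which is the classical limit. We treat both.

### A. Approaching the threshold with a weak mirror term

Fix $a$ and $\kappa$. Let $T(v;p)$ be a smooth family of data supported in $[v_1,v_2]$. Let $W^0(v;p)$ solve the $k=0$ equation

$$
\dot W^0=W^0-\frac{(W^0)^2}{m_0^2}+\frac\kappa4-T,\qquad m_0=m|_{k=0}. \tag{19}
$$

Suppose $W^0$ is critical at $p=p_*$, with a single zero $v_c$. This zero is a minimum, so $T(v_c;p_*)=\kappa/4$ and $v_1<v_c<v_2$.

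We assume the nondegeneracy conditions

$$
\beta\equiv-\tfrac12\partial_vT(v_c;p_*)>0,\qquad \gamma\equiv-\partial_pW^0(v_c;p_*)>0 .
$$

The first says that $\ddot W^0=2\beta$ is nonzero at the minimum. The second is automatic for $T=pT_0$, as one sees by differentiating (19) in $p$.

Define $\epsilon=\gamma(p_*-p)$ and $A=m_0^2[\kappa/4-\Pi(v_c;p_*)]$. Equation (9) shows that $A>0$. Introduce a width $\ell$ and scaled parameters $\alpha,j$ by

$$
\beta^2\ell^6=\frac{|\epsilon|^3}{\beta}+\frac{k^2}{4},\qquad \alpha=\frac{\epsilon}{\beta\ell^2},\qquad j=\frac{k}{2\beta\ell^3}. \tag{20}
$$

These satisfy $|\alpha|^3+j^2=1$. The scaling function is the incomplete Airy integral

$$
R(s)=\int_0^\infty\exp\Big[-(\alpha+s^2)t+jst^2-\frac{j^2t^3}{3}\Big]dt . \tag{21}
$$

**Result 2.** *There is a constant $C$ such that, for small $k>0$ and small $|\epsilon|$, the solution is subcritical if $\epsilon>Ck\ln(1/k)$ and is not regular if $\epsilon<-Ck\ln(1/k)$.*

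*Take any sequence of regular solutions with $k\ge0$ along which $\ell\to0$ and $(\alpha,j)$ converges. Put $v=v_c+\ell s$ and $u_c=u(v_c)$. Then, locally uniformly in $s$,*

$$
\ell^4B\to\frac{A}{\beta^2}R^2,\qquad
\frac{u-u_c}{\ell^5}\to\frac{\beta^2}{A}\int_0^s\frac{ds'}{R^2},
$$

$$
\ell^2\mathcal M\to-\frac A\beta(\alpha+s^2)R^2,\qquad
\ell^7T_{uu}\to\frac{A^2}{\beta^3}R^2\frac{d}{ds}\big[(\alpha+s^2)R^2\big]. \tag{22}
$$

The incoming profile enters only through the scales $A,\beta,\gamma$.

The case considered by BPP is $k=0$. Then $\ell=\sqrt{\epsilon/\beta}$ and $R=1/(1+s^2)$, so

$$
T_{uu}\simeq-\frac{2A^2\beta^{1/2}}{\epsilon^{7/2}}\frac{s}{(1+s^2)^4},\qquad
u-u_c\simeq\frac{\epsilon^{5/2}}{A\beta^{1/2}}\Big(s+\frac{2s^3}{3}+\frac{s^5}{5}\Big), \tag{23}
$$

$$
B(v_c)\simeq\frac{A}{\epsilon^2},\qquad \mathcal M(v_c)\simeq-\frac{A}{\epsilon}. \tag{24}
$$

The two peaks, at $s=\mp1/\sqrt7$, are equal and opposite. This explains the numerical observation $T_{\min}\to-T_{\max}$ in [6].

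Two other statements of [6] must be revised. At $k=0$ and $p=p_*$, Eq. (10) becomes $T_{uu}=\kappa/4+B^2(T-\kappa/4)$, with $B\simeq A\beta^{-2}(v-v_c)^{-4}$. The flux therefore diverges as $|v-v_c|^{-7}$, rather than as the inverse third power. Also, by (24), the positive part of the burst carries an energy $A/\epsilon$, which diverges.

Both discrepancies have the same source. The slope $dx^-/dx^+=e^{-2v}(W^0/m_0)^2$ has a zero of fourth order, whereas Sec. V B of [6] assumes a zero of second order.

For a critical solution with small $k>0$, Result 2 gives $\alpha\to0$ and $j\to1$. The blueshift then saturates at

$$
B(v_c)\simeq\frac{\Gamma(1/3)^2}{3^{4/3}}\,\frac{A}{\beta^{2/3}}\Big(\frac2k\Big)^{4/3}. \tag{25}
$$

The flux scales as $k^{-7/3}$ and the duration of the burst as $k^{5/3}$. The mirror term can be neglected only while $\epsilon\gg\beta^{1/3}k^{2/3}$.

### B. Derivation of the scaling form

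Let $\delta=k\ln(1/k)$, with $\delta=0$ when $k=0$. By (20), $\delta=o(\ell^2)$. Below, $C$ denotes constants independent of $p$ and $k$. For $k=0$ we have $D=0$, and the upper bounds on $W$ and $Y$ follow directly from (19).

**(i) $D$ is small while $W\ge0$.** If $D<0$, then $m(Y-Y_0)=W-D\ge|D|$. Equation (15) then gives

$$
\dot D\ge\frac{2D^2}{k}-T\quad(D<0),\qquad\text{and so}\qquad D\ge-\sqrt{k\max T/2}. \tag{26}
$$

If $D>0$, then $\dot D\le a$, so $d(D^2)/dv\le ak\,d\ln Y/dv$. Integrating from the previous zero of $D$ gives $D^2\le ak\ln(\sqrt a/Y_0)$. In both cases $D^2\le C\delta$.

**(ii) Comparison with $k=0$.** The combination $U=W-kY/m$ satisfies exactly

$$
\dot U=U-\frac{W^2}{m^2}+\frac{(D-k/2)^2}{m^2}+\frac\kappa4-T .
$$

Since $W$ and $Y$ are bounded, this is (19) with an error $O(\delta)$. The initial values differ by $O(k)$. Gronwall's inequality gives $W=W^0+O(\delta)$ for $v\le v_2$, as long as $W\ge0$.

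With $x=v-v_c$, Taylor's theorem gives

$$
W^0=\epsilon+\beta x^2+O(\epsilon^2+|\epsilon x|+|x|^3), \tag{27}
$$

and $W^0$ has a positive lower bound away from $v_c$. Hence $W$ becomes negative if $\epsilon<-C\delta$, and stays positive up to $v_2$ if $\epsilon>C\delta$.

A first zero after $v_2$ would require $Y^2\ge\kappa/4$, by (6). Then $|D|=mY-k/2$ would be of order one, contrary to (i). This proves the first part of Result 2. It also shows that the limit of $\alpha$ is nonnegative.

**(iii) The rescaled equation.** Put $V(s)=(W+k/2)/(\beta\ell^2)$ and $R_\ell=\beta\ell^2/(mY)$. A prime will denote $d/ds$. The second equation in (6) is linear in $1/Y$, and becomes

$$
jR_\ell'+VR_\ell=1 . \tag{28}
$$

By (ii) and (27), $V\to\alpha+s^2$ locally uniformly. Uniformly for $v\le v_2$ we have

$$
V\ge0,\qquad V\ge\tfrac12\min(\alpha+s^2,1)-o(1).
$$

Since $W$ is bounded, (27) also gives $W\le C\ell(1+|s|)$. The relation $mY=W+k/2-D$ and step (i) give the same bound for $Y$.

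Now use $\kappa/4-T=2\beta x+O(x^2+|\epsilon|)$ in the first equation of (6). It follows that $V'\to2s$ locally uniformly, and that $|V'|\le C(1+|s|)$.

**(iv) Convergence.** Define

$$
(Kg)(s)=\int_0^\infty g(s-jt)\exp\Big[-\int_0^tV(s-jt')\,dt'\Big]dt .
$$

For $j>0$, $Kg$ is the solution of $jh'+Vh=g$ that is bounded in the past. For $j=0$ it is $g/V$. Equation (28) and its derivatives therefore give

$$
R_\ell=K1,\qquad R_\ell'=-K(V'R_\ell),\qquad R_\ell''=-K(V''R_\ell+2V'R_\ell').
$$

The exponential kernel is eventually at most $3e^{-t/8}$. To see this, suppose first that the limit of $\alpha$ is at least $\frac12$. Then $V\ge\frac18$ everywhere. Otherwise $j\ge\frac12$, and $V\ge\frac14$ for $|s|\ge1$, so the integral in the exponent is at least $(t-4)/4$.

Consequently $R_\ell\le24$ and $|R_\ell'|\le C(1+|s|)$. By dominated convergence, $R_\ell$ and $R_\ell'$ converge locally uniformly. Substituting $V=\alpha+s^2$ into $K1$ identifies the limit as (21).

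We also have $Z\to A/m_0^2$ by (8). Inserting these limits into (9)–(11) gives (22).

Section VI requires one more estimate. We have $\beta V''=\dot W-2Y\dot Y-\dot T$ and

$$
|Y\dot Y|=\frac{mY^3|R_\ell'|}{\beta\ell^3}\le C(1+|s|)^4 .
$$

So $V''$ is polynomially bounded, and $R_\ell''$ is locally bounded. Together with $\dot Z=Z-Y^2$, this shows that $\ell^4B$ converges locally in $C^1$, with locally bounded second derivative in $s$.

### C. The classical limit

Now fix $a$ and $\sigma\in(0,1]$, and let $\kappa\to0$. This includes the regime of the FLZ model.

**Result 3.** *Let $T_0$ be any smooth profile that is positive exactly on $(v_1,v_2)$. For each $\kappa$ choose a critical solution with $T=pT_0$. Put $t=e^{v-v_2}$ and*

$$
S(t)=\frac1t\int_1^t\Big(\frac{t}{t'}\Big)^{1/(2\sigma)}e^{-(t-t')/(2\sigma)}dt' .
$$

*Then, locally uniformly for $t>1$,*

$$
\kappa B\to\frac{a}{\sigma^2}\,tS^2,\qquad
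\mathcal M\to a-\frac{a}{4\sigma^2}\,t(t-1)S^2,
$$

$$
\kappa T_{uu}\to\frac{a^2}{4\sigma^4}\,t^2S^2\frac{d}{dt}\big[t(t-1)S^2\big]. \tag{29}
$$

No property of $T_0$ survives in the limit. The burst lasts a retarded time of order $\kappa/a$. In particular, every such profile attains the order of magnitude of the bound (14).

The limiting Bondi mass starts at $a$. Since $tS=2\sigma[1+1/t+O(t^{-2})]$, it approaches zero from below, as $-a/t$. The burst thus has a negative-energy tail and carries net energy $a$. This matches the radiation energy deficit found numerically in the classical theory [13]. Equation (29) gives the one-loop profile of the shock wave that carries this energy.

The proof has four steps.

**(i) The amplitude stays bounded above and below.** The upper bound is (16). For the lower bound, suppose $\max T\le a/8$. Equation (26) gives $mY\le W+O(\sqrt\kappa)$. At $W=a/2$ we would then have $\dot W\ge a/4-a/8-o(1)>0$, so $W$ could not vanish.

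**(ii) The zero approaches $v_2$ from the left.** Integrate $\dot W\le W+\kappa/4-T$ backward from $W(v_2)\ge0$:

$$
W(v)\ge\int_v^{v_2}e^{v-v'}\Big(T-\frac\kappa4\Big)dv' .
$$

For each $h>0$ and small $\kappa$, this gives $W\ge c(h)>0$ on $v\le v_2-h$.

Suppose there were a zero $v_c\ge v_2$. There $\dot W=0$, so $Y^2=\kappa/4$ and $D\simeq-\sqrt{a\kappa}/2$. Choose $h$ so that $T\le a/8$ for $v\ge v_2-h$.

In that range (26) gives $\dot D\ge D^2/k$ whenever $D\le-\sqrt{ka/8}$. Followed backward from $v_c$, $D$ would then diverge within a time $k/|D(v_c)|=O(\sqrt\kappa)<h$. This contradicts (12). Hence every zero satisfies $v_c<v_2$ and $v_c\to v_2$.

**(iii) The limit of $W$.** For $v\ge v_c$ we have $0\le W\le\frac\kappa4(e^{v-v_c}-1)$. So $W(v_2)=o(\kappa)$. On bounded intervals after $v_2$ we have $W=O(\kappa)$, and $Y=O(\sqrt\kappa)$ by (26).

On such intervals $\tilde U=W-Y_0Y$ obeys exactly

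$$
\frac{d\tilde U}{dv}=\tilde U+\frac\kappa4-\frac{YW}{m}.
$$

Both $Y_0Y$ and $YW$ are $o(\kappa)$. Therefore $W=\frac\kappa4(t-1)+o(\kappa)$.

**(iv) The limit of $Y$.** The ratio $S_\kappa=Y_0/Y$ satisfies

$$
\dot S_\kappa=1-\Big(1+\frac{2W}{k}\Big)S_\kappa .
$$

By (ii), $S_\kappa(v_2-h)\le k/[2c(h)]\to0$. Since $\dot S_\kappa\le1$ and $h$ is arbitrary, $S_\kappa(v_2)\to0$.

By (iii), $S_\kappa$ converges to the solution of

$$
t\frac{dS}{dt}=1-\Big(1+\frac{t-1}{2\sigma}\Big)S,\qquad S(1)=0,
$$

which is the function in Result 3.

For $t>1$ we now have $Y=O(\kappa)$. The differential equations then give convergence of the first and second derivatives of $W/\kappa$ and $S_\kappa$. Equations (8)–(11), with $\Pi=0$, yield (29).

## VI. WHEN DOES THE SEMICLASSICAL APPROXIMATION FAIL?

We measure the fluctuations of the burst on its own time scale. In the setting of Result 2, assume that $\sum_i(\dot f_i^2+\ddot f_i^2)$ is uniformly bounded, and choose

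$$
\chi(u)=\chi_0\!\left(\frac{A(u-u_c)}{\beta^2\ell^5}\right),
$$

with $\chi_0$ smooth and of compact support. Define

$$
\psi(s)=\chi_0\Big(\int_0^sR^{-2}ds'\Big),\qquad \Phi=\psi R^2,\qquad I=\int\psi\,d\big[(\alpha+s^2)R^2\big].
$$

**Result 4.** *If $I\ne0$, then along the sequences of Result 2,*

$$
\frac{{\rm Var}\,\hat E_\chi}{\langle\hat E_\chi\rangle^2}
=\frac{3\kappa^2}{N\left(|\epsilon|^3/\beta+k^2/4\right)}\left[\frac{\|\Phi\|_{3/2}^2}{I^2}+o(1)\right]. \tag{30}
$$

To prove this, note that $R$ is bounded, so $\int_0^sR^{-2}ds'$ covers the real line. The functions $\beta^2\ell^4\varphi/A$ therefore have a common compact support in $s$.

By the end of Sec. V B, these functions converge to $\Phi$ in $C^1$ and are bounded in $C^2$. By interpolation they converge in the norm $\|\cdot\|_{3/2}$.

Rescaling from $v$ to $s$, the first term of (17) becomes

$$
\frac{3\kappa^2A^2}{N\beta^4\ell^{10}}\Big[\|\Phi\|_{3/2}^2+o(1)\Big].
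$$

The norm $\|\cdot\|_{1/2}$ is scale invariant, so the second term of (17) is only $O(\ell^{-8}/N)$. By (22), the mean is $A[I+o(1)]/(\beta\ell^2)$. Dividing, and using (20), gives (30).

The fluctuations of the burst are thus small precisely when

$$
N\left(\frac{|\epsilon|^3}{\beta}+\frac{k^2}{4}\right)\gg\kappa^2 . \tag{31}
$$

For $k=0$ this confirms the breakdown found by BPP and locates it at $p_*-p\sim N^{-1/3}$. Their condition $B\ll\sqrt N$, combined with (24), would place it at $N^{-1/4}$. That condition is too restrictive, because it normalizes by the flux at $u_c$, where the leading term of (23) vanishes.

At the threshold itself, (31) reads $N\sigma^2\gg1$, or

$$
X_B\gg\frac{\kappa}{\sqrt N}. \tag{32}
$$

At fixed $\kappa$ and large $N$, this divides the window $1/N\ll X_B\ll\kappa$ into two parts. In the lower part the critical burst is dominated by fluctuations. In the upper part its fluctuations are small all the way to the threshold.

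Fluctuations also stay small in the classical limit of Result 3. Take $\chi=\chi_0((u-u_0)/\kappa)$, with $u_0=u(v_2+1)$. By (29), the limit of $(u-u_0)/\kappa$ maps $t>1$ onto the real line. So $\kappa\varphi$ converges in $C^2$, with support in a compact subset of $t>1$, where $\dot f_i=0$.

The factors of $\kappa$ then cancel in (17). The variance is $O(1/N)$, while the mean tends to a finite limit. Whenever that limit is nonzero, the relative variance is $O(1/N)$ uniformly as $\kappa/a\to0$.

## VII. CONCLUSIONS

The divergence found by BPP occurs only when the mirror term in their reflection condition is set to zero. In that limit we have determined its exact form, Eqs. (23) and (24).

For any positive strength of the term, the blueshift obeys the sharp bound (14) for all data. The critical spacetime is smooth, conserves energy, and returns the incoming information to infinity. The loss of predictability at the onset of black hole formation is therefore not independent of the model. It is absent even in the model of [6] when $X_B>0$.

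The scaling function (21) connects the divergent and bounded regimes, and (31) says when fluctuations dominate the burst. In the classical limit, including the case of conformal reflection, all the profiles considered produce the same critical burst (29).

These results concern the one-loop equations and the matter fluctuations on their solutions, which is the framework of [6]. We have not treated fluctuations of the geometry or higher-loop corrections. Nor have we treated supercritical solutions, for which the information problem remains open.
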